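\documentclass[12pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{mathptmx,microtype}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand\cG{\mathcal{G}}
\newcommand\cO{\mathcal{O}}
\newcommand\cT{\mathcal{T}}
\newcommand\Z{\mathbb{Z}}
\newcommand\R{\mathbb{R}}
\newcommand\CC{\mathbb{C}}
\newcommand\be{\mathbf{e}}
\newcommand\one{\mathbf{1}}
\newcommand\eps{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[An exact formula for graphical sequences]
{An exact formula for the number of graphical sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
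Bassan, Donderwinkel and Kolesnik expressed the leading constant in the asymptotic number of degree sequences of $n$-vertex graphs in terms of Walkup's plane trees. We show that these trees determine the number exactly, for every $n$. Its generating function is an explicit algebraic function times the exponential of a series that counts plane trees. We deduce an asymptotic expansion to all orders, find the size of the bias towards even degree sums, and prove that the generating function satisfies no algebraic differential equation. The formula is one case of an identity that counts degree sequences by the multiplicities of their entries, for multigraphs with any given bound on the number of parallel edges. Stanley's formula for ordered graphical sequences is another case.
\end{abstract}

\maketitle

\section{Introduction}\label{S_intro}

The purpose of this paper is to count the degree sequences of graphs exactly. The proof splits an arbitrary sequence at its worst violation of the Erd\H{o}s--Gallai inequalities. The part that splits off is hard to count directly, but a symmetry determines the square of its generating function.

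Let $\cG_n$ be the number of {\it graphical sequences} of length $n$, that is, of multisets that occur as the degrees of a simple graph on $n$ vertices. We put $\cG_0=1$. Balister, Donderwinkel, Groenland, Johnston and Scott \cite{BDGJS} proved that $\cG_n\sim C4^n/n^{3/4}$, with $C$ given in terms of a hitting probability. Bassan, Donderwinkel and Kolesnik \cite{BDK} evaluated this constant, showing that
\begin{equation}\label{E_BDK}
\frac{n^{3/4}}{4^{n-1}}\cG_n\to\frac{e^\omega}{\Gamma(1/4)},
\qquad
\omega=\sum_{k=1}^\infty\frac{\cT_k}{k4^k}.
\end{equation}
Here
\begin{equation}\label{E_Walkup}
\cT_n=\frac1n\sum_{d\mid n}\binom{2d-1}{d}\phi(n/d)
\end{equation}
is Walkup's \cite{Wal72} number of rooted, cyclically distinct plane trees with $n$ edges, and $\phi$ is Euler's function.

We replace the limit \eqref{E_BDK} by an identity. To our knowledge, no exact formula for $\cG_n$ was known before. Let $\cO_n$ count the multisets of $n$ non-negative integers that satisfy the Erd\H{o}s--Gallai inequalities (see \eqref{E_EG}, with $r=1$) but have an odd sum. Put
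\begin{align*}
\alpha(x)&=\frac12\left[(1-4x)^{1/4}+(1-4x)^{-1/4}\right],\\
\beta(x)&=\frac12\left[\left(\frac{1+2x}{1-2x}\right)^{1/4}+\left(\frac{1+2x}{1-2x}\right)^{-1/4}\right].
\end{align*}

\begin{thm}\label{T_main}
The generating function of graphical sequences is
\begin{equation}\label{E_main}
\sum_{n=0}^\infty\cG_nx^n
=\frac{\alpha(x)+\beta(x)}{2}\,
\exp\left(\sum_{k=1}^\infty\frac{\cT_k}{k}x^k\right).
\end{equation}
Replacing $\beta$ by $-\beta$ gives the generating function of $\cO_n$.
\end{thm}

\subsection{Asymptotics to all orders}

Theorem~\ref{T_main} gives every term beyond \eqref{E_BDK}. Let $\omega'=\sum_{k\ge1}\cT_k/4^k$.

\begin{thm}\label{T_exp}
There are constants $c_j$ and $c_j'$ such that, for each fixed $N\ge1$,
\[
\frac{n^{3/4}}{4^{n-1}}\cG_n
=e^\omega\left(\sum_{j=0}^{2N-1}\frac{c_j}{n^{j/2}}
+\sum_{j=0}^{N-1}\frac{c_j'}{n^{j+7/4}}\right)+O(n^{-N}).
\]
The first of these are
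\begin{gather*}
c_0=\frac1{\Gamma(1/4)},\qquad
c_1=-\frac1{4\Gamma(3/4)},\qquad
c_2=\frac{3(8\omega'-1)}{32\,\Gamma(1/4)},\\
c_3=\frac{5(13-24\omega')}{384\,\Gamma(3/4)},\qquad
c_0'=\frac{3^{1/4}+3^{-1/4}}{2\sqrt\pi}.
\end{gather*}
Moreover,
\begin{equation}\label{E_parity}
\frac{n^{5/2}}{4^{n-1}}(\cG_n-\cO_n)=2c_0'e^\omega+O(1/n).
\end{equation}
\end{thm}

Thus the error in \eqref{E_BDK} has exact order $n^{-1/2}$. In \cite{BDGJS} it is proved that $\cG_n/(\cG_n+\cO_n)\to1/2$, and the rate is studied numerically and found to be surprisingly slow. By \eqref{E_parity}, this proportion exceeds $1/2$ by an amount asymptotic to $\frac{c_0'}{2c_0}n^{-7/4}$.

One might hope for a still simpler description of $\cG_n$, such as a linear recurrence of fixed length with polynomial coefficients. The next result rules this out in a strong form.

\begin{thm}\label{T_trans}
The series $\sum_n\cG_nx^n$ satisfies no non-trivial algebraic differential equation over $\CC(x)$.
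\end{thm}

\subsection{Ordered sequences and multigraphs}\label{S_general}

Stanley \cite[Corollary 3.4]{Sta91} enumerated {\it ordered} graphical sequences, using quasi-forests. His formula and Theorem~\ref{T_main} turn out to be instances of a single identity.

Fix an integer $r\ge1$. An {\it $r$-graph} is a loopless multigraph with at most $r$ edges between any two vertices. Let $h_1,h_2,\ldots$ be indeterminates, and put
\[
H(u)=1+\sum_{k=1}^\infty h_ku^k,
\qquad
J(u)=\sqrt{H(u)H(-u)}.
\]
Roots of power series are always taken with constant term $1$. If the distinct elements of a multiset $d$ have multiplicities $m_1,m_2,\ldots$, its {\it weight} is $h(d)=\prod_ih_{m_i}$. Let $G_n$ be the total weight of the degree multisets of $r$-graphs on $n$ vertices. Let $T_n$ be the total weight of the multisets of $n$ elements of $\Z/rn\Z$ with sum $0$.

Given a power series $K$ with $K(0)=1$, define series $w$, $\kappa$ and $\Phi_K$ in $x$ by
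\begin{equation}\label{E_Phi}
w=xK(w)^r,\qquad
\kappa=\frac{rwK'(w)}{K(w)},\qquad
\Phi_K=\frac xw\sqrt{\frac{1+\kappa}{1-\kappa}}.
\end{equation}

\begin{thm}\label{T_general}
For every $r\ge1$,
\[
\sum_{n=0}^\infty G_nx^n
=\frac{\Phi_H+\Phi_J}{2}\,
\exp\left(\sum_{k=1}^\infty\frac{T_k}{k}x^k\right).
\]
\end{thm}

Theorem~\ref{T_main} corresponds to $r=1$ and $h_k=1$. If instead $r=1$ and $h_k=1/k!$, then $n!G_n$ counts ordered graphical sequences. In this case $J=1$ and $T_k=k^{k-1}/k!$, and we recover Stanley's generating function in the form
\[
\frac12\left(e^{-w}\sqrt{\frac{1+w}{1-w}}+1\right)
\exp\left(\sum_{k=1}^\infty\frac{k^{k-2}}{k!}x^k\right),
\qquad w=xe^w.
\]
Taking all $h_k=t$ counts sequences by their number of distinct degrees. Taking $h_k=\one_{k\le m}$ counts those in which no degree occurs more than $m$ times.

We also obtain \eqref{E_BDK} for all $r$. Let $\cG_n^{(r)}$ be the number of degree multisets of $r$-graphs on $n$ vertices.

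\begin{cor}\label{C_multi}
Fix $r\ge1$ and let $x_r=r^r/(r+1)^{r+1}$. Then
\[
n^{3/4}x_r^n\,\cG_n^{(r)}\to
\left(\frac r{r+1}\right)^r\left(\frac{2r}{r+1}\right)^{1/4}
\frac{e^{\omega_r}}{2\Gamma(1/4)},
\]
where
\[
\omega_r=\sum_{k=1}^\infty\frac{x_r^k}{rk^2}
\sum_{d\mid k}\binom{(r+1)d-1}{d}\phi(k/d).
\]
\end{cor}

\subsection{Proof overview}

We ignore parity for now. Let $A$ be the generating function of all multisets of $n$ integers in $[0,r(n-1)]$, and let $D$ be that of the ones satisfying the Erd\H{o}s--Gallai inequalities. A violated inequality involves some large entries and some small entries. We remove those involved in the worst violation. After a shift, what remains satisfies all of the inequalities. This gives
\[
A=MD,
\]
where $M$ counts the removed parts, which are bipartite objects.

There is a similar decomposition of the bipartite analogue $U$ of $A$. It has three parts, and complementation exchanges the first and the last. Hence
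\[
U=M^2B,
\]
where $B$ counts score sequences of bipartite tournaments. Eliminating $M$ gives $D=A\sqrt{B/U}$. The series $A$ and $U$ come from Lagrange inversion, and $B$ from counting lattice points in a zonotope. Both decompositions respect a sign, which takes care of parity.

\subsection{Related work}

The identity $U=M^2B$ is modeled on the Wiener--Hopf factorization of a symmetric random walk \cite[Chapters XII and XVIII]{Fel71}. Such symmetry was applied to areas of random walks by Sina\u{\i} \cite{Sin92}, and to graphical sequences in \cite{BDGJS}. Splitting a submodular function at its extreme minimizers is a standard device \cite{Fuj05}. The way we attach a bipartite object to a sequence is that of Tyshkevich's composition \cite{Tys00}, applied here to sequences that are not graphical.

For $r=1$ and $h_k=1$, the series $B$ coincides with the generating function of the graphical bridges of \cite{BDK}. Its relation to plane trees is the key discovery of that paper, and Proposition~\ref{P_B} below is a weighted version of it. Our proof adapts the computation of fixed polytopes of the permutahedron by Ardila, Schindler, Supina and Vindas-Mel\'endez \cite{ASV21,ASV20}. Exponential formulas of this type are also known for tournament score sequences \cite{CDFS} and Sina\u{\i} excursions \cite{DK}. Our proofs do not use the results of \cite{BDGJS,BDK}.

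\subsection{Numerics}

Write $E_n$ for the coefficients of the exponential in \eqref{E_main}. They satisfy $nE_n=\sum_{k=1}^n\cT_kE_{n-k}$, so all of $\cG_0,\ldots,\cG_n$ can be found with $O(n^2)$ arithmetic operations. In the table below, the last row is the convolution of the two above it. It agrees with the known values \cite{OEIS}.
\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{c|cccccccc}
n&0&1&2&3&4&5&6&7\\\hline
\cT_n&&1&2&4&10&26&80&246\\
E_n&1&1&\frac32&\frac52&\frac{39}8&\frac{83}8&\frac{403}{16}&\frac{1041}{16}\\
{[x^n]}\frac{\alpha+\beta}2&1&0&\frac12&1&\frac{35}8&\frac{27}2&\frac{829}{16}&\frac{1471}8\\
\cG_n&1&1&2&4&11&31&102&342
\end{array}
\]

\section{The factorization method}\label{S_method}

In this section we introduce the objects to be counted, and reduce Theorems~\ref{T_main} and~\ref{T_general} to four statements about them. All generating functions are formal series in $x$ over $\mathbb Q[h_1,h_2,\ldots]$, and $\eps\in\{+1,-1\}$ is a sign.

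\subsection{Admissible sequences}

By a theorem of Chungphaisan \cite{Chu74}, due to Erd\H{o}s and Gallai \cite{EG60} when $r=1$, integers $d_1\ge\cdots\ge d_n\ge0$ are the degrees of an $r$-graph if and only if their sum is even and
\begin{equation}\label{E_EG}
\sum_{i\le k}d_i\le rk(k-1)+\sum_{i>k}\min(rk,d_i),
\qquad 1\le k\le n.
\end{equation}
We use a symmetric form of these inequalities (cf.\ Koren \cite{Kor73}). Let $V$ be a set of size $n$. For $d\in\Z^V$ and $\xi\in\{0,\pm1\}^V$, put
\[
F_d(\xi)=r\sum_{\{i,j\}\subseteq V}(\xi_i+\xi_j)_+-\sum_{i\in V}\xi_id_i,
\]
where $t_+=\max(t,0)$ and the first sum is over two-element subsets.

\begin{defn}
We say that $d\in\Z^V$ is {\it admissible} if $F_d(\xi)\ge0$ for all $\xi$, and {\it bounded} if $0\le d_i\le r(n-1)$ for all $i$. We let $D_\eps$ and $A_\eps$ be the sums of
\[
\eps^{\sum_id_i}\,h(d)\,x^{n}
\]
over admissible and bounded $d$, respectively, of all lengths $n\ge0$, taken up to relabeling.
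\end{defn}

Choosing $\xi$ with one non-zero entry shows that admissible vectors are bounded. If the set $S=\{i:\xi_i=1\}$ is prescribed and has size $k$, then the least value of $F_d(\xi)$ is
\[
rk(k-1)-\sum_{i\in S}d_i+\sum_{i\notin S}\min(rk,d_i).
\]
For given $k$, this is smallest when $S$ carries the $k$ largest entries. Hence $d$ is admissible if and only if it is non-negative (the case $k=0$) and its decreasing rearrangement satisfies \eqref{E_EG}. Therefore
\begin{equation}\label{E_GD}
\sum_{n=0}^\infty G_nx^n=\frac{D_++D_-}2,
\end{equation}
while $(D_+-D_-)/2$ counts the admissible multisets with an odd sum.

\subsection{Pairs}

A {\it pair} is a vector $p\in\Z^X$ indexed by a finite two-colored set $X=X^+\sqcup X^-$. Either color class may be empty. Its weight is $h(p)=h(p|_{X^+})h(p|_{X^-})$. For $Y\subseteq X$, write $Y^\pm=Y\cap X^\pm$ and
\[
f_p(Y)=\sum_{i\in Y}p_i-r|Y^+||Y^-|.
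\]
For $i\in X^\pm$, put $\delta_i(Y)=r|Y^\mp|$. It helps to picture $r$ edges between any two elements of opposite colors. Then $r|Y^+||Y^-|$ counts the edges inside $Y$, and $\delta_i(Y)$ counts the edges from $i$ to $Y$.

\begin{defn}
A pair $p$ on $X$ is
\begin{itemize}
\item {\it bounded} if $0\le p_i\le\delta_i(X)$ for all $i$;
\item {\it balanced} if $f_p(X)=0$ and $f_p(Y)\ge0$ for all $Y$;
\item {\it deficient} if $p_i\ge0$ for all $i$, and $f_p(Y)>f_p(X)$ for all $Y\ne X$;
\item {\it abundant} if $p_i\le\delta_i(X)$ for all $i$, and $f_p(Y)>0$ for all $Y\ne\emptyset$.
\end{itemize}
We let $U_\eps$, $B$ and $M_\eps$ be the sums of
\[
\eps^{f_p(X)}\,h(p)\,x^{|X|}
\]
over bounded, balanced and deficient pairs, respectively, taken up to color-preserving relabeling.
\end{defn}

The empty pair is of all four types, and $B$ does not depend on $\eps$. Testing the definitions on $Y=\{i\}$ and $Y=X\setminus\{i\}$ gives
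\begin{equation}\label{E_ranges}
\begin{aligned}
0\le p_i<\delta_i(X)&\quad\text{if $p$ is deficient},\\
0\le p_i\le\delta_i(X)&\quad\text{if $p$ is balanced},\\
0<p_i\le\delta_i(X)&\quad\text{if $p$ is abundant}.
\end{aligned}
\end{equation}
In particular, all of these series are well defined and have constant term $1$.

\subsection{Application to graphical sequences}

The two factorizations are as follows.

\begin{lemma}\label{L_seq}
For both signs, $A_\eps=M_\eps D_\eps$.
\end{lemma}

\begin{lemma}\label{L_pair}
For both signs, $U_\eps=M_\eps^2B$.
\end{lemma}

The series that remain once $M_\eps$ is eliminated can be evaluated.

\begin{lemma}\label{L_Lag}
We have $A_+/\sqrt{U_+}=\Phi_H$ and $A_-/\sqrt{U_-}=\Phi_J$.
\end{lemma}

\begin{prop}\label{P_B}
We have $B=\exp\left(2\sum_{n\ge1}T_nx^n/n\right)$. If all $h_k=1$, then
\begin{equation}\label{E_Tr}
T_n=\frac1{rn}\sum_{d\mid n}\binom{(r+1)d-1}{d}\phi(n/d).
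\end{equation}
\end{prop}

The lemmas are proved in Section~\ref{S_comb}, and the proposition in Section~\ref{S_LK}. We first deduce the exact formulas.

\begin{proof}[Proof of Theorem~\ref{T_general}]
Lemmas~\ref{L_seq} and~\ref{L_pair} give $D_\eps=A_\eps\sqrt{B/U_\eps}$. By Lemma~\ref{L_Lag},
\begin{equation}\label{E_D}
D_+=\Phi_H\sqrt B,\qquad D_-=\Phi_J\sqrt B.
\end{equation}
Now apply \eqref{E_GD} and Proposition~\ref{P_B}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T_main}]
Take $r=1$ and all $h_k=1$. Then $T_n=\cT_n$, by \eqref{E_Tr}. In view of \eqref{E_D}, it suffices to check that $\Phi_H=\alpha$ and $\Phi_J=\beta$.

For $K=H=1/(1-u)$, \eqref{E_Phi} gives $w(1-w)=x$ and $\kappa=w/(1-w)$. Thus $1-2w=\sqrt{1-4x}$, and $\Phi_H=(1-w)/\sqrt{1-2w}=\alpha$.

For $K=J=(1-u^2)^{-1/2}$, it gives $w^2(1-w^2)=x^2$ and $\kappa=w^2/(1-w^2)$. Thus
\[
\Phi_J^2=\frac{1-w^2}{1-2w^2}
=\frac12\left(1+\frac1{\sqrt{1-4x^2}}\right)=\beta^2.\qedhere
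\]
\end{proof}

\section{Combinatorial lemmas}\label{S_comb}

The two decompositions below commute with relabeling. They therefore induce bijections between the unlabeled objects that our series count.

\subsection{Splitting a sequence}

\begin{proof}[Proof of Lemma~\ref{L_seq}]
Fix a partition $V=X^+\sqcup X^-\sqcup W$ into sets of sizes $a$, $b$ and $m$. Put $n=a+b+m$, $X=X^+\sqcup X^-$ and $\eta=\one_{X^+}-\one_{X^-}$. Every $d\in\Z^V$ corresponds to a unique pair $p$ on $X$ and vector $c\in\Z^W$, through
\begin{equation}\label{E_glue}
d_i=\begin{cases}
r(n-1)-p_i,&i\in X^+,\\
p_i,&i\in X^-,\\
c_i+ra,&i\in W.
\end{cases}
\end{equation}

We begin by comparing $F_d$ with $F_c$ and $f_p$. Given $\xi\in\{0,\pm1\}^V$, put $y_i=\eta_i\xi_i$ for $i\in X$, and let
\[
Y_1=\{i\in X:y_i=1\},\qquad Y_0=\{i\in X:y_i\ge0\}.
\]
We claim that
\begin{equation}\label{E_key}
F_d(\xi)\ge F_c(\xi|_W)+f_p(Y_1)+f_p(Y_0)-f_p(X),
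\end{equation}
with equality in each of the following cases:
\begin{enumerate}
\item[(i)] $Y_1=X$;
\item[(ii)] $Y_0=X$ and $\xi|_W=0$.
\end{enumerate}

To see this, bound $(\xi_i+\xi_j)_+$ from below by $\xi_i+\xi_j$ when $i\in X^+$ and $j\in X^+\cup W$, and by $0$ when $i\in X^-$ and $j\in X^-\cup W$. These bounds are exact in cases (i) and (ii). Collecting terms, and using $(y_i-y_j)_+-y_i=-\min(y_i,y_j)$, we obtain the lower bound
\[
F_c(\xi|_W)+\sum_{i\in X}y_ip_i-r\sum_{i\in X^+,\,j\in X^-}\min(y_i,y_j).
\]
This equals the right side of \eqref{E_key}, since
\[
y_i=\one_{i\in Y_1}+\one_{i\in Y_0}-1,\qquad
\min(y_i,y_j)=\one_{i,j\in Y_1}+\one_{i,j\in Y_0}-1.
\]
The claim follows. In particular, $F_d(\eta)=f_p(X)$.

Now let $d$ be bounded. Choose a minimizer $\eta$ of $F_d$ whose support is as small as possible, and use it to define the partition of $V$. Equality in case (i) shows that $c$ is admissible. Equality in case (ii) shows that $f_p(Y)>f_p(X)$ for all $Y\ne X$. Also $p\ge0$, as $d$ is bounded. Hence $p$ is deficient.

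Conversely, let $p$ be deficient and $c$ admissible, and define $d$ by \eqref{E_glue}. By \eqref{E_key}, we have $F_d(\xi)\ge F_d(\eta)$, and equality forces $Y_1=X$. So $\eta$ is the unique minimizer of smallest support, and $d$ determines $p$ and $c$. If $X$ is empty, then $d=c$ is bounded. Otherwise \eqref{E_ranges} implies that $a,b\ge1$, and that the entries of $d$ on $X^-$, $W$ and $X^+$ lie in
\[
[0,ra),\qquad[ra,r(a+m-1)],\qquad(r(a+m-1),r(n-1)],
\]
respectively. So $d$ is again bounded. Thus \eqref{E_glue} is a bijection between bounded $d$ and couples $(p,c)$ with $p$ deficient and $c$ admissible.

It remains to compare weights and signs. By the last display, no value of $d$ on $W$ occurs on $X$. For $i\in X^+$ and $j\in X^-$, we have
\[
d_i-d_j\ge r(a+b-1)-p_i-p_j=f_p(X\setminus\{i,j\})-f_p(X)>0.
\]
Hence the three parts share no value, and $h(d)=h(p)h(c)$. Finally, modulo $2$,
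\[
\sum_{i\in V}d_i\equiv ra(a-1+b+2m)+\sum_{i\in X}p_i+\sum_{i\in W}c_i
\equiv f_p(X)+\sum_{i\in W}c_i.\qedhere
\]
\end{proof}

\subsection{Splitting a pair}

\begin{proof}[Proof of Lemma~\ref{L_pair}]
The {\it complement} of a pair $p$ on $X$ is given by $\bar p_i=\delta_i(X)-p_i$. It has the same weight as $p$, and
\[
f_{\bar p}(Y)=f_p(X\setminus Y)-f_p(X).
\]
So complementation exchanges deficient and abundant pairs, and negates $f_p(X)$. It follows that abundant pairs also have generating function $M_\eps$.

Fix a partition $X=X_1\sqcup X_2\sqcup X_3$, and write $X_{<k}=\bigcup_{j<k}X_j$. Pairs $p$ on $X$ correspond to triples of pairs $p^k$ on $X_k$, through
\[
p_i=p_i^k+\delta_i(X_{<k}),\qquad i\in X_k.
\]
Counting the edges inside $Y\subseteq X$ gives
\begin{equation}\label{E_three}
f_p(Y)=\sum_{k=1}^3f_{p^k}(Y\cap X_k)
+\sum_{k=1}^3\sum_{i\in Y\cap X_k}\delta_i(X_{<k}\setminus Y).
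\end{equation}
The double sum is non-negative. It vanishes if $X_{<k}\subseteq Y\subseteq X_{<k}\cup X_k$ for some $k$.

Let $p$ be bounded. Since $f_p(Y\cup Z)+f_p(Y\cap Z)\le f_p(Y)+f_p(Z)$, the minimizers of $f_p$ are closed under unions and intersections. Choose the partition so that $X_1$ is the smallest minimizer and $X_1\cup X_2$ is the largest. The cases of \eqref{E_three} in which the double sum vanishes, together with the boundedness of $p$, show that $p^1$ is deficient, $p^2$ is balanced and $p^3$ is abundant.

Conversely, suppose that $p^1,p^2,p^3$ are of these three types. By \eqref{E_three}, the minimum of $f_p$ is $f_{p^1}(X_1)$. It is attained at $X_1$ and at $X_1\cup X_2$, and only at sets between these two. So $p$ determines the triple. For a fixed color, the numbers $s_k=\delta_i(X_k)$ do not depend on $i$. By \eqref{E_ranges}, the entries of $p$ of this color on $X_1$, $X_2$ and $X_3$ lie in the disjoint intervals
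\[
[0,s_1),\qquad[s_1,s_1+s_2],\qquad(s_1+s_2,s_1+s_2+s_3].
\]
Hence $p$ is bounded and $h(p)=\prod_kh(p^k)$. The signs also multiply, since $f_p(X)=\sum_kf_{p^k}(X_k)$. Therefore $U_\eps=M_\eps BM_\eps$.
\end{proof}

\subsection{Bounded sequences and pairs}

Let $K$, $w$ and $\kappa$ be as in \eqref{E_Phi}. For any power series $\psi(u)$ and $\Psi(u,v)$, we have
\begin{align}
\sum_{n\ge0}x^n[u^n]\psi(u)K(u)^{r(n-1)}
&=\frac xw\cdot\frac{\psi(w)}{1-\kappa},\label{E_L1}\\
\sum_{a,b\ge0}x^{a+b}[u^av^b]\Psi(u,v)K(u)^{rb}K(v)^{ra}
&=\frac{\Psi(w,w)}{1-\kappa^2}.\label{E_L2}
\end{align}
These are cases of the Lagrange--Good formula \cite{Goo60}, which states that if $w_i=x_ig_i(\mathbf w)$ for all $i$, then
\[
\sum_{\mathbf n}\mathbf x^{\mathbf n}[\mathbf u^{\mathbf n}]\Psi(\mathbf u)\prod_ig_i(\mathbf u)^{n_i}
=\frac{\Psi(\mathbf w)}{\det\big(\one_{i=j}-x_i\partial_jg_i(\mathbf w)\big)}.
\]
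For \eqref{E_L2}, take $g_1=K(v)^r$, $g_2=K(u)^r$ and $x_1=x_2=x$.

\begin{proof}[Proof of Lemma~\ref{L_Lag}]
It is enough to write $A_\eps$ and $U_\eps$ as the left sides of \eqref{E_L1} and \eqref{E_L2}, with $\psi(0)=1$ and $\Psi(u,u)=\psi(u)^2$. Indeed, it then follows that $A_\eps/\sqrt{U_\eps}=\Phi_K$.

The multisets with entries in $\{0,\ldots,N\}$, counted with weight and sign and with $u$ marking size, have generating function $\prod_{j=0}^NH(\eps^ju)$. For a bounded sequence of length $n\ge1$ we have $N=r(n-1)$. For a bounded pair with $|X^+|=a$ and $|X^-|=b$, we have $N=rb$ on $X^+$ and $N=ra$ on $X^-$, and there is an extra sign $\eps^{rab}$.

If $\eps=+1$, we can thus take $K=\psi=H$ and $\Psi=H(u)H(v)$.

Let $\eps=-1$. We take $K=J$, which is an even series. Put $L=H/J$, so that $L(u)L(-u)=1$ and
\[
\prod_{j=0}^NH((-1)^ju)=
\begin{cases}
J^{N+1}L,&N\text{ even},\\
J^{N+1},&N\text{ odd}.
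\end{cases}
\]
If $r$ is even, then $N$ is always even, and once more $\psi=H$ and $\Psi=H(u)H(v)$ work.

Suppose that $r$ is odd. Let $L_0$ and $L_1$ be the even and odd parts of $L$, so that $L_0^2-L_1^2=1$. In $A_-$, the factor $L$ is present exactly when $n$ is odd, and then only $L_1$ contributes to $[u^n]$. So we can take $\psi=J(1+L_1)$. In $U_-$, the factor multiplying $J(u)^{rb+1}J(v)^{ra+1}$ can likewise be replaced by
\[
L_0(u)L_0(v),\qquad L_1(u),\qquad L_1(v),\qquad0,
\]
according as $(a,b)$ is congruent to $(0,0)$, $(1,0)$, $(0,1)$ or $(1,1)$ modulo $2$. Each of these terms contributes only to its own parity class. So we can take
\[
\Psi(u,v)=J(u)J(v)\big[L_0(u)L_0(v)+L_1(u)+L_1(v)\big].
\]
Then $\Psi(u,u)=J^2(1+L_1^2+2L_1)=\psi^2$, as required.
\end{proof}

\section{The L\'evy--Khintchine transform}\label{S_LK}

In the terminology of \cite{BDK}, Proposition~\ref{P_B} says that the coefficients of $B$ have L\'evy--Khintchine transform $2T_n$. We prove this by counting fixed points of permutations, using two standard facts.

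The first is a weighted form of Burnside's lemma. Define $q_1,q_2,\ldots$ by $H(u)=\exp(\sum_kq_ku^k/k)$. For a permutation $\sigma$ with cycle lengths $k_1,\ldots,k_m$, put $q(\sigma)=\prod_\mu q_{k_\mu}$. Then $h_k$ is the average of $q$ over the symmetric group $S_k$. Hence the weight of a vector, or of a pair, is the average of $q$ over its stabilizer in $\mathfrak S=S_n$, or in $\mathfrak S=S_a\times S_b$. So the orbits in a finite $\mathfrak S$-invariant set $\Omega$ have total weight
\begin{equation}\label{E_Burn}
\frac1{|\mathfrak S|}\sum_{\sigma\in\mathfrak S}q(\sigma)\,|\Omega^\sigma|,
\end{equation}
where $\Omega^\sigma$ is the set of points fixed by $\sigma$.

The second is Stanley's formula for zonotopes \cite[Theorem 2.2]{Sta91}. If $v_1,\ldots,v_N$ belong to a lattice $\Lambda$, then the number of points of $\Lambda$ in the Minkowski sum $\sum_i[0,v_i]$ is
\begin{equation}\label{E_Stanley}
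\sum_I\Big[\Lambda\cap\sum_{i\in I}\R v_i:\sum_{i\in I}\Z v_i\Big],
\end{equation}
summed over the sets $I$ for which $(v_i)_{i\in I}$ is linearly independent.

\begin{proof}[Proof of Proposition~\ref{P_B}]
Let $|X^+|=a$ and $|X^-|=b$. We first note that the balanced pairs on $X$ are the integer points of
\[
Z=\sum_{i\in X^+,\,j\in X^-}[r\be_i,r\be_j].
\]
Indeed, every $p\in Z$ clearly has $f_p\ge0$ and $f_p(X)=0$. Conversely, let $p$ be balanced, and give $p_i$ slots to each $i\in X$. A set of edges whose endpoints form the set $Y$ has size at most $r|Y^+||Y^-|\le\sum_{i\in Y}p_i$. By Hall's theorem, each edge can be assigned its own slot at one of its endpoints. All slots are used, since $f_p(X)=0$. Hence $p\in Z$.

Next, let $\sigma\in S_a\times S_b$ have cycles of lengths $k_1,\ldots,k_m$. Each cycle has a color. Consider the map $\R^X\to\R^m$ that adds up the coordinates in each cycle. It is bijective on the subspace fixed by $\sigma$, and takes the integer points of this subspace onto $\Lambda=\bigoplus_\mu k_\mu\Z$. Averaging over the powers of $\sigma$ shows that $Z^\sigma$ has the same image as $Z$, namely
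\[
\sum_{\{\mu,\nu\}}[rk_\mu k_\nu\be_\mu,\,rk_\mu k_\nu\be_\nu],
\]
where $\mu$ and $\nu$ are cycles of opposite colors. All endpoints lie in $\Lambda$. So the number of balanced pairs fixed by $\sigma$ is given by \eqref{E_Stanley}, for the vectors $rk_\mu k_\nu(\be_\mu-\be_\nu)$.

The independent sets are the forests on the set of cycles whose edges join opposite colors. The index in \eqref{E_Stanley} is a product over the components of the forest. Consider one component $\tau$, with vertex set $Q$, and let $\gamma=\gcd(k_\mu:\mu\in Q)$. Let $\Lambda_0$ be the lattice of zero-sum vectors in $\Z^Q$, and let $\Lambda_Q=\bigoplus_{\mu\in Q}k_\mu\Z$. The vectors $\be_\mu-\be_\nu$ along the edges of $\tau$ are a basis of $\Lambda_0$. So our vectors generate a sublattice of index $r^{|Q|-1}\prod_\mu k_\mu^{\deg_\tau(\mu)}$ in $\Lambda_0$. Since $\Lambda_0+\Lambda_Q$ has index $\gamma$ in $\Z^Q$, we also have
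\[
[\Lambda_0:\Lambda_0\cap\Lambda_Q]=[\Lambda_0+\Lambda_Q:\Lambda_Q]=\frac1\gamma\prod_{\mu\in Q}k_\mu.
\]
Therefore $\tau$ contributes the factor
\begin{equation}\label{E_tree}
\gamma\,r^{|Q|-1}\prod_{\mu\in Q}k_\mu^{\deg_\tau(\mu)-1}.
\end{equation}

By \eqref{E_Burn}, $B$ is thus the exponential generating function of the following structures on $\{1,\ldots,n\}$: a permutation $\sigma$, a forest on its cycles, and a proper two-coloring of this forest. The weight of a structure is $q(\sigma)$ times the product of the factors \eqref{E_tree}. By the exponential formula, $\log B$ counts the structures whose forest is a single tree. A tree has two proper colorings, and Cayley's formula gives
\[
\sum_\tau\prod_{\mu=1}^mk_\mu^{\deg_\tau(\mu)-1}=(k_1+\cdots+k_m)^{m-2},
\]
summing over the trees on $m\ge1$ labeled vertices. Let $m(\sigma)$ be the number of cycles of $\sigma$, and $\gamma(\sigma)$ the greatest common divisor of their lengths. We conclude that
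\begin{equation}\label{E_logB}
[x^n]\log B=\frac2n\cdot\frac1{n!}\sum_{\sigma\in S_n}q(\sigma)\,\gamma(\sigma)\,(rn)^{m(\sigma)-1}.
\end{equation}

On the other hand, the zero-sum vectors in $(\Z/rn\Z)^n$ fixed by $\sigma$ correspond to the kernel of the map $y\mapsto\sum_\mu k_\mu y_\mu$ on $(\Z/rn\Z)^{m(\sigma)}$. As $\gamma(\sigma)$ divides $n$, the image has size $rn/\gamma(\sigma)$. So the kernel has size $\gamma(\sigma)(rn)^{m(\sigma)-1}$. By \eqref{E_Burn}, the right side of \eqref{E_logB} is $2T_n/n$.

Finally, let all $h_k=1$, so that $q(\sigma)=1$. The permutations whose cycle lengths are all divisible by $d$, with a weight $t$ per cycle, have exponential generating function $(1-u^d)^{-t/d}$. Since $\gamma=\sum_{d\mid\gamma}\phi(d)$, we get
\[
T_n=\frac1{rn}\sum_{d\mid n}\phi(d)\,[u^n](1-u^d)^{-rn/d}.
\]
This is \eqref{E_Tr}, which is a case of von Sterneck's classical formula (see \cite{DK}).
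\end{proof}

\section{Singularities}\label{S_sing}

We use singularity analysis \cite[Chapter VI]{FS09}. A {\it $\Delta$-domain} at $x_0>0$ is a set $\{|x|<R,\ x\ne x_0,\ |\arg(x-x_0)|>\theta\}$, with $R>x_0$ and $0<\theta<\pi/2$. If a function is analytic in such a domain and is $O(|x-x_0|^s)$ as $x\to x_0$, then its coefficients are $O(x_0^{-n}n^{-s-1})$, and likewise with $o$ in place of $O$. For $s\notin\{0,1,2,\ldots\}$, there is a complete expansion in powers of $1/n$,
\begin{equation}\label{E_transfer}
[x^n](1-x)^s\sim\frac{n^{-s-1}}{\Gamma(-s)}\left(1+\frac{s(s+1)}{2n}+\cdots\right).
\end{equation}

Let $\Theta(x)=\sum_{k\ge1}\cT_kx^k/k$. By \eqref{E_Walkup},
\begin{equation}\label{E_Theta}
\Theta(x)=\sum_{d=1}^\infty\frac{\phi(d)}{d^2}g(x^d),
\qquad
g(x)=\sum_{m=1}^\infty\binom{2m}m\frac{x^m}{2m^2}.
\end{equation}

\subsection{The dominant singularity}

\begin{proof}[Proof of Theorem~\ref{T_exp}]
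Put $z=\sqrt{1-4x}$. The terms $d\ge2$ in \eqref{E_Theta} add up to a function analytic in $|x|<1/2$, and $xg'(x)=\log(2/(1+z))$. Hence $\Theta$, $\alpha$ and $\beta$ are analytic in the disk $|x|<1/2$ slit along $[1/4,1/2)$.

Near $x=1/4$, the function $x\Theta'(x)$ is analytic in $z$, and equals $\omega'-z+O(z^2)$. Since $dx/x=-2z\,dz/(1-z^2)$, it follows that $\Theta$ is also analytic in $z$, with
\[
e^{\Theta}=e^\omega\left(1-\omega'z^2+\tfrac23z^3+O(z^4)\right).
\]
We have $\alpha=(1+z)/(2\sqrt z)$, and $\beta$ is analytic in $z^2$. So there are convergent expansions
\[
\alpha e^\Theta=\frac{e^\omega}2\sum_{j\ge0}a_jz^{j-1/2},
\qquad
\beta e^\Theta=e^\omega\sum_{j\ge0}b_jz^j,
\]
in which
\[
a_0=a_1=1,\quad a_2=-\omega',\quad a_3=\tfrac23-\omega',
\quad b_1=0,\quad b_3=\tfrac13\big(3^{1/4}+3^{-1/4}\big).
\]

By Theorem~\ref{T_main}, these two functions generate $\cG_n+\cO_n$ and $\cG_n-\cO_n$. Applying \eqref{E_transfer} to the first, we find that $\cG_n+\cO_n$ has the asymptotic expansion $\frac12e^\omega4^nn^{-3/4}\sum_jc_jn^{-j/2}$, where $c_0=1/\Gamma(1/4)$, $c_1=1/\Gamma(-1/4)$ and
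\[
c_2=-\frac{3c_0}{32}+\frac{a_2}{\Gamma(-3/4)},
\qquad
c_3=\frac{5c_1}{32}+\frac{a_3}{\Gamma(-5/4)}.
\]
In the second function, the even powers of $z$ are polynomials in $x$, so only odd $j\ge3$ contribute. Hence $\cG_n-\cO_n$ has the asymptotic expansion $\frac12e^\omega4^nn^{-5/2}\sum_jc_j'n^{-j}$, where $c_0'=2b_3/\Gamma(-3/2)$. This gives \eqref{E_parity}. Averaging the two expansions gives that of $\cG_n$, and $\Gamma(s+1)=s\Gamma(s)$ puts the constants in the stated form.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C_multi}]
Take all $h_k=1$ in Theorem~\ref{T_general}, and let $w=w(x)$ solve $w(1-w)^r=x$. Then, with $y=w(x^2)$,
\[
\Phi_H=(1-w)^r\sqrt{\frac{1+(r-1)w}{1-(r+1)w}},
\qquad
\Phi_J=(1-y)^{r/2}\sqrt{\frac{1+(r-1)y}{1-(r+1)y}}.
\]
By singular inversion \cite[Theorem VI.6]{FS09}, $w$ is analytic in a $\Delta$-domain at $x_r$, and
\[
1-(r+1)w\sim\left(\frac{2r}{r+1}\right)^{1/2}(1-x/x_r)^{1/2},\qquad x\to x_r.
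\]
The coefficients of $w/x$ are positive, so $|w|<1/(r+1)$ at all other points of $|x|\le x_r$. Hence $\Phi_J$ is analytic for $|x|<\sqrt{x_r}$, and $\Phi_H$ is analytic in a $\Delta$-domain at $x_r$, with
\[
\Phi_H\sim\left(\frac r{r+1}\right)^r\left(\frac{2r}{r+1}\right)^{1/4}(1-x/x_r)^{-1/4}.
\]
By \eqref{E_Tr} and Lagrange inversion,
\[
\sum_{k\ge1}T_kx^k=-\sum_{d\ge1}\frac{\phi(d)}d\log\big(1-w(x^d)\big).
\]
So $\sum_kT_kx^k/k$ is also analytic in a $\Delta$-domain, and tends to $\omega_r$ as $x\to x_r$. The result now follows from \eqref{E_transfer}.
\end{proof}

\subsection{The other singularities}

Each term of \eqref{E_Theta} has its own branch points. Continuing around them produces too many solutions for any one differential equation.

\begin{proof}[Proof of Theorem~\ref{T_trans}]
Suppose that $\cG(x)=\sum_n\cG_nx^n$ satisfies an algebraic differential equation. As $\alpha$ and $\beta$ are algebraic, the field $\CC(x,\alpha,\beta,\cG,\cG',\ldots)$ is closed under differentiation and has finite transcendence degree. By Theorem~\ref{T_main} it contains $e^\Theta$, and so it contains
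\[
Q=2x(x\Theta')'=\sum_{d=1}^\infty\phi(d)\left[(1-4x^d)^{-1/2}-1\right].
\]
Therefore $P(x,\mathbf jQ)=0$ for some $m$ and some non-zero polynomial $P$, where we write $\mathbf jf=(f,f',\ldots,f^{(m)})$.

Remove from the open unit disk the discrete set of points at which $4x^d=1$ for some $d$. The germ of $Q$ at $0$ can be continued term by term along any loop in what remains. Indeed, the loop lies in a smaller disk, on which all but finitely many terms are analytic and have a uniformly convergent sum.

Put $v_d=-2\phi(d)(1-4x^d)^{-1/2}$. A loop that winds once around $4^{-1/d}$, and around no other removed point, changes the sign of $v_d$ and fixes every other $v_{d'}$. This has two consequences. First, the $v_d$ are linearly independent over $\CC$. Second, continuing the differential equation along a succession of such loops gives
\begin{equation}\label{E_mono}
P\Big(x,\ \mathbf jQ+\sum_{d\in S}\mathbf jv_d\Big)=0
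\end{equation}
for every finite set $S$.

Let $k\ge1$ be the total degree of $P$ in its last $m+1$ variables. Let $\widetilde P\ne0$ be the symmetric $k$-linear form associated with its part of degree $k$, over the field $\mathbb K$ of meromorphic germs at $0$. For distinct $d_1,\ldots,d_k$, the alternating sum of \eqref{E_mono} over $S\subseteq\{d_1,\ldots,d_k\}$ yields
\[
\widetilde P(\mathbf jv_{d_1},\ldots,\mathbf jv_{d_k})=0.
\]
Linearly independent analytic functions have a non-zero Wronskian, so any $m+1$ of the vectors $\mathbf jv_d$ form a basis of $\mathbb K^{m+1}$. Letting the $k$ arguments run through $k$ disjoint bases of this kind, we find that $\widetilde P=0$. This is a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ASV21}
F.~Ardila, A.~Schindler, and A.~R. Vindas-Mel\'endez, \emph{The equivariant volumes of the permutahedron}, Discrete Comput. Geom. \textbf{65} (2021), 618--635.

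\bibitem{ASV20}
F.~Ardila, M.~Supina, and A.~R. Vindas-Mel\'endez, \emph{The equivariant Ehrhart theory of the permutahedron}, Proc. Amer. Math. Soc. \textbf{148} (2020), 5091--5107.

\bibitem{BDGJS}
P.~Balister, S.~Donderwinkel, C.~Groenland, T.~Johnston, and A.~Scott, \emph{Counting graphic sequences via integrated random walks}, Trans. Amer. Math. Soc. \textbf{378} (2025), 4627--4669.

\bibitem{BDK}
M.~Bassan, S.~Donderwinkel, and B.~Kolesnik, \emph{Graphical sequences and plane trees}, arXiv:2406.05110.

\bibitem{Chu74}
V.~Chungphaisan, \emph{Conditions for sequences to be $r$-graphic}, Discrete Math. \textbf{7} (1974), 31--39.

\bibitem{CDFS}
A.~Claesson, M.~Dukes, A.~F. Frankl\'in, and S.~\"O. Stef\'ansson, \emph{Counting tournament score sequences}, Proc. Amer. Math. Soc. \textbf{151} (2023), 3691--3704.

\bibitem{DK}
S.~Donderwinkel and B.~Kolesnik, \emph{Sina\u{\i} excursions: An analogue of Sparre Andersen's formula for the area process of a random walk}, arXiv:2403.12941.

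\bibitem{EG60}
P.~Erd\H{o}s and T.~Gallai, \emph{Gr\'afok el\H{o}\'irt foksz\'am\'u pontokkal}, Mat. Lapok \textbf{11} (1960), 264--274.

\bibitem{Fel71}
W.~Feller, \emph{An introduction to probability theory and its applications. Vol.~II}, second ed., Wiley, New York, 1971.

\bibitem{FS09}
P.~Flajolet and R.~Sedgewick, \emph{Analytic combinatorics}, Cambridge University Press, Cambridge, 2009.

\bibitem{Fuj05}
S.~Fujishige, \emph{Submodular functions and optimization}, second ed., Elsevier, Amsterdam, 2005.

\bibitem{Goo60}
I.~J. Good, \emph{Generalizations to several variables of Lagrange's expansion, with applications to stochastic processes}, Proc. Cambridge Philos. Soc. \textbf{56} (1960), 367--380.

\bibitem{Kor73}
M.~Koren, \emph{Extreme degree sequences of simple graphs}, J. Combinatorial Theory Ser. B \textbf{15} (1973), 213--224.

\bibitem{OEIS}
OEIS Foundation Inc., \emph{The On-Line Encyclopedia of Integer Sequences}, entry A004251.

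\bibitem{Sin92}
Ya.~G. Sina\u{\i}, \emph{Distribution of some functionals of the integral of a random walk}, Teoret. Mat. Fiz. \textbf{90} (1992), 323--353.

\bibitem{Sta91}
R.~P. Stanley, \emph{A zonotope associated with graphical degree sequences}, Applied geometry and discrete mathematics, DIMACS Ser. Discrete Math. Theoret. Comput. Sci., vol.~4, Amer. Math. Soc., Providence, RI, 1991, pp.~555--570.

\bibitem{Tys00}
R.~Tyshkevich, \emph{Decomposition of graphical sequences and unigraphs}, Discrete Math. \textbf{220} (2000), 201--238.

\bibitem{Wal72}
D.~W. Walkup, \emph{The number of plane trees}, Mathematika \textbf{19} (1972), 200--204.

\end{thebibliography}
\end{document}
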